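\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Dist}{\mathcal{D}'(\T)}
\newcommand{\dd}{\mathrm{d}}

\title{Stochastic Burgers Equation from Non-Stationary Zero-Range Processes via Equicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Yang: the density fluctuations of an attractive, weakly asymmetric zero-range process on the torus converge to the Cole--Hopf solution of the stochastic Burgers equation whenever the initial height functions converge uniformly to a continuous profile. Like the original proof, ours starts from the known stationary limit. We observe that under the basic coupling, the largest difference in particle number over an arc never increases. The law of the fluctuation field is therefore a Lipschitz function of the initial height, uniformly in the size of the system. The stationary theorem identifies any limit of these functions at almost every Brownian path, and hence everywhere. The same argument covers the Gaussian regime and random initial profiles.
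\end{abstract}

\maketitle

\section{Introduction}

The \emph{stochastic Burgers equation} (SBE) governs the slope of a solution to the Kardar--Parisi--Zhang equation \cite{KPZ}. On the torus $\T=\R/\Z$ it reads
\begin{equation}\label{eq:SBE}
\partial_t u \ = \ \tfrac{\alpha}{2}\Delta u+\beta\nabla(u^2)+\zeta\nabla\xi,
\end{equation}
where $\alpha,\zeta>0$, $\beta\in\R$, and $\xi$ is a space-time white noise. It is expected to describe the density fluctuations of a wide class of weakly asymmetric particle systems. Two classical methods prove this in particular cases.
\begin{itemize}
\item Bertini and Giacomin \cite{BG} exponentiate the height function to obtain a discrete stochastic heat equation. This allows general initial data, but requires jump rates of a special form.
\item Gon\c{c}alves and Jara \cite{GJ} characterize limit points as \emph{energy solutions}, which Gubinelli and Perkowski \cite{GP} proved to be unique. This allows many more models, including zero-range processes \cite{GJS,BFS}, but requires initial data at or close to stationarity.
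\end{itemize}
Yang \cite{Y} extended the second method to arbitrary continuous initial profiles for attractive zero-range processes. He conditions the stationary measure to have its height near the given profile, bounds the relative entropy of the conditioned measure, and compares the two systems by monotonicity.

We prove the same theorem without constructing any approximating system. Expectations of functionals of the fluctuation field form an equicontinuous family of functions of the initial height, and the stationary theorem leaves this family only one possible limit. We begin with the model of \cite{Y}.

\begin{definition}\label{def:model}
Let $g:\Z_{\geq0}\to\R_{\geq0}$ be non-decreasing and Lipschitz, with $g(0)=0<g(1)$ and $\inf_k\,(g(k+k_0)-g(k))>0$ for some $k_0$. Fix $a\in\R$ and $\gamma\geq\frac12$, and let $N$ be large. The \emph{zero-range process} $\eta_t$ on $\T_N=\Z/N\Z$ has state space $\Z_{\geq0}^{\T_N}$. In configuration $\eta$, a particle jumps from $x$ to $x\pm1$ at rate $r^\pm_N\,g(\eta(x))$, where
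\[
r_N^+=\tfrac12N^2(1+aN^{-\gamma}),\qquad r_N^-=\tfrac12N^2 .
\]
For $\sigma>0$, let $\nu_\sigma$ be the invariant product measure whose marginal gives $k$ a weight proportional to $\varphi^k/(g(1)\cdots g(k))$, with $\varphi=\varphi(\sigma)$ chosen so that the mean is $\sigma$. Then $\varphi(\sigma)=\E_{\nu_\sigma}g(\eta(0))$. Since $g$ grows linearly, $\nu_\sigma$ exists for every $\sigma>0$ and has moments of all orders. We fix $\sigma$ and write $\chi$ for the variance of $\eta(0)$ under $\nu_\sigma$.
\end{definition}

\subsection{Density Fluctuations and Cole--Hopf Solutions}
Let $C_0$ be the space of continuous functions $h:[0,1]\to\R$ with $h(0)=0$, under the supremum norm. Each $h\in C_0$ has a derivative $\partial h\in\Dist$, given by $\partial h(\Phi)=h(1)\Phi(1)-\int_0^1h\Phi'$.

\begin{definition}\label{def:field}
With $c_N=\frac12aN^{1-\gamma}\varphi'(\sigma)$, the \emph{density fluctuation field} is
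\[
\Y^N_t(\Phi)\ =\ N^{-1/2}\sum_{x=1}^N(\eta_t(x)-\sigma)\,\Phi\big(\tfrac xN-c_Nt\big),\qquad \Phi\in C^\infty(\T).
\]
The \emph{height} of a configuration $\eta$ is the function $h^\eta\in C_0$ that linearly interpolates the values
\[
h^\eta\big(\tfrac kN\big)\ =\ N^{-1/2}\sum_{x=1}^k(\eta(x)-\sigma),\qquad 0\leq k\leq N.
\]
For fixed $N$, the height determines the configuration.
\end{definition}

The limit is built from the stochastic heat equation (SHE) on $\T$,
\begin{equation}\label{eq:SHE}
\partial_tz\ =\ \tfrac\alpha2\Delta z+\lambda\zeta z\xi,\qquad \lambda=2\beta/\alpha .
\end{equation}
For continuous initial data, \eqref{eq:SHE} has a unique solution, which is jointly continuous and linear in the data. Almost surely, ordered initial data give ordered solutions, and strictly positive initial data give a strictly positive solution. These classical facts \cite{W,Mu,Sh} are all that we use about the SHE.

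\begin{definition}\label{def:CH}
Given $h\in C_0$, put $m=h(1)$ and $\bar h(x)=h(x)-mx$, so that $\bar h$ is continuous on $\T$. If $\beta\neq0$, let $H=\lambda^{-1}\log z$, where $z$ solves \eqref{eq:SHE} with $z_0=e^{\lambda\bar h}$. If $\beta=0$, let $H$ solve $\partial_tH=\frac\alpha2\Delta H+\zeta\xi$ with $H_0=\bar h$. The \emph{Cole--Hopf solution} of \eqref{eq:SBE} with initial data $\partial h$ is $u^h_t(x)=m+\nabla H_t(x+2\beta mt)$, that is,
\begin{equation}\label{eq:CH}
u^h_t(\Phi)\ =\ m\int_\T\Phi(x)\,\dd x-\int_\T H_t(x)\,\Phi'(x-2\beta mt)\,\dd x .
\end{equation}
When $h$ is random, it is taken independent of $\xi$.
\end{definition}

The shift by $2\beta mt$ is the Galilean symmetry of \eqref{eq:SBE}. For $\beta\neq0$ we have $u^h=\lambda^{-1}\nabla\log Z$, where $Z_t(x)=e^{\lambda mx+\alpha\lambda^2m^2t/2}z_t(x+2\beta mt)$. This function solves the SHE on $\R$ with a spatially periodic white noise. Its initial data is $e^{\lambda h}$, with $h$ extended by $h(x+1)=h(x)+m$. So \eqref{eq:CH} is the usual Cole--Hopf solution, written in terms of the SHE on $\T$.

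\subsection{Main Results}
From now on,
\begin{equation}\label{eq:constants}
\alpha=\varphi'(\sigma),\qquad \zeta=\varphi(\sigma)^{1/2},\qquad
\beta=\begin{cases}-\frac14a\,\varphi''(\sigma)&\text{if }\gamma=\frac12,\\[2pt] 0&\text{if }\gamma>\frac12.\end{cases}
\end{equation}
We first recall the stationary theorem, which we quote and do not reprove.

\begin{theorem}[\cite{GJS,BFS,GP}]\label{thm:stat}
Suppose that $\eta_0$ has law $\nu_\sigma$. Then $\Y^N$ converges in law in $D(\R_{\geq0},\Dist)$ to $u^B$, where $B$ is a Brownian motion on $[0,1]$ with $\E B(1)^2=\chi$.
\end{theorem}

This is also the starting point of \cite{Y}, where it is recalled in Theorems 1.6 and 1.8 together with an extension to initial laws of bounded relative entropy. We do not need that extension. The stationary limit is due to \cite[Theorems 2.2 and 2.3]{GJS}, which are written on $\Z$. The critical case on the torus is \cite[Theorem 3.4]{BFS} with one species. The identification with the Cole--Hopf solution is \cite[Theorem 2.13]{GP}. That result normalizes the total mass to zero, and Appendix \ref{app} records the change of variables that restores it.

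The theorem we prove is the following.

\begin{theorem}\label{thm:main}
Let $\gamma\geq\frac12$. Suppose that, as $N\to\infty$, the initial heights $h^{\eta_0}$ converge in law in $C_0$ to a deterministic or random limit $h$. Then $\Y^N$ converges in law in $D(\R_{\geq0},\Dist)$ to $u^h$.
\end{theorem}

For deterministic $h$, the hypothesis is uniform convergence in probability. The cases $\gamma=\frac12$ and $\gamma>\frac12$ are then Theorems 1.9 and 1.7 of \cite{Y}, respectively. An extension to random H\"older profiles is sketched in \cite[Section 1.3]{Y}. Here every random continuous profile is covered at no extra cost.

\begin{remark}[Conventions]
The value of $\beta$ in \eqref{eq:constants} comes from the quadratic Taylor term of the mean current $(r_N^+-r_N^-)\varphi$. The value printed in \cite{Y} differs from it in sign and by a factor of $2$. Also, \cite{GJS,BFS} normalize $r_N^++r_N^-$ to be $N^2$. The two normalizations differ by a time change tending to the identity, which turns the asymmetry constant into a convergent sequence. These matters concern Theorem \ref{thm:stat} only. Our proof never uses the values of $r_N^\pm$, $c_N$, $\alpha$, $\beta$ or $\zeta$, so it transfers the stationary limit in any of these conventions.
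\end{remark}

\subsection{Earlier Work and Comments}
The idea of combining attractiveness with the full support of Brownian motion is Yang's \cite{Y}; see \cite{Y2} for a related theory for SPDE models. Lemma \ref{lem:arc} below is a version on the ring of the nearest-neighbor case of \emph{macroscopic stability}, a tool of Bramson and Mountford \cite{BM} that is standard in hyperbolic hydrodynamics \cite{BGRS,GS}. Our argument differs from that of \cite{Y} in three ways.
\begin{itemize}
\item \emph{Compactness is applied to functions of the initial height.} This removes the two families of conditioned measures and their entropy bounds, the energy solution theory for bounded-entropy data, and the separate tightness argument.
\item \emph{We compare particle numbers on arcs instead of evolving heights.} Arc sums are unaffected by the moving frame and by the flux around the ring. The second point matters when the two systems have different particle numbers. If one system has a single extra particle, the two fluxes through a bond differ by the winding number of that particle, which is unbounded in time. The all-time height bound of \cite[Lemma 3.2]{Y} therefore needs equal particle numbers, which the approximations there do not guarantee. Lemma \ref{lem:arc} has no such restriction.
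\item \emph{Continuity of the limit in its initial data is proved pathwise.} No moment or Gronwall estimate for the SHE is needed.
\end{itemize}

\subsection{Notation}
We write $\Dist$ for the distributions on $\T$ and $D(J,E)$ for the Skorokhod space of paths $J\to E$. The norm $\|\cdot\|$ is the supremum norm, and $\|\Phi\|_{C^1}=\|\Phi\|+\|\Phi'\|$. An \emph{arc} is a set of consecutive sites of $\T_N$, where the empty set and $\T_N$ itself are allowed. Expectation for the process started at $\eta$ is $\E_\eta$.

\section{Contraction Principles}

We show that the particle system and its proposed limit both depend continuously on the initial height.

\subsection{Microscopic Principle}
In the \emph{basic coupling} of two copies $\eta_t,\eta'_t$ of the process, the jump $x\to x\pm1$ occurs in both copies at rate $r_N^\pm\min\{g(\eta(x)),g(\eta'(x))\}$. It occurs in $\eta$ alone at rate $r_N^\pm(g(\eta(x))-g(\eta'(x)))_+$, and symmetrically in $\eta'$ alone. Define
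\[
\operatorname{disc}(\eta,\eta')\ =\ \max_{I\text{ an arc}}\Big|\sum_{x\in I}(\eta(x)-\eta'(x))\Big|.
\]

\begin{lemma}\label{lem:arc}
Under the basic coupling, $\operatorname{disc}(\eta_t,\eta_t')$ is non-increasing in $t$.
\end{lemma}

\begin{proof}
A joint jump leaves $\eta-\eta'$ unchanged. By symmetry it suffices to consider a jump from $x$ to a neighbor $y$ in $\eta$ alone. Let $d=\eta-\eta'$ just before the jump, and put $S(I)=\sum_{v\in I}d(v)$. Since $g$ is non-decreasing, $d(x)\geq1$. The sum over an arc $I$ changes only if $I$ contains exactly one of $x$ and $y$.
\begin{itemize}
\item If $y\in I$ and $x\notin I$, then $I\cup\{x\}$ is an arc, and the new sum $S(I)+1$ lies between $S(I)$ and $S(I\cup\{x\})$.
\item If $x\in I$ and $y\notin I$, then $I\setminus\{x\}$ is an arc, and the new sum $S(I)-1$ lies between $S(I\setminus\{x\})$ and $S(I)$.
\end{itemize}
Thus every new arc sum lies between two old arc sums.
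\end{proof}

To pass to test functions, we use summation by parts. For $d:\T_N\to\R$ with partial sums $S_k=d(1)+\dots+d(k)$,
\begin{equation}\label{eq:SBP}
\sum_{x=1}^Nd(x)\Psi\big(\tfrac xN\big)\ =\ S_N\Psi(1)-\sum_{k=1}^{N-1}S_k\Big(\Psi\big(\tfrac{k+1}N\big)-\Psi\big(\tfrac kN\big)\Big).
\end{equation}

\begin{corollary}\label{cor:lip}
Let $\Y^N$ and $\Y'^N$ be the fields of two copies started from $\eta$ and $\eta'$ under the basic coupling. For every $\Phi\in C^\infty(\T)$,
\[
\sup_{t\geq0}\big|\Y^N_t(\Phi)-\Y'^N_t(\Phi)\big|\ \leq\ 3\,\|\Phi\|_{C^1}\,\|h^\eta-h^{\eta'}\| .
\]
\end{corollary}

\begin{proof}
Every arc sum is a signed sum of at most three partial sums, so $\operatorname{disc}(\eta,\eta')\leq3N^{1/2}\|h^\eta-h^{\eta'}\|$. By Lemma \ref{lem:arc}, the same bound holds for every partial sum of $d=\eta_t-\eta_t'$, at every time $t$. Now apply \eqref{eq:SBP} with $\Psi=\Phi(\cdot-c_Nt)$.
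\end{proof}

\subsection{Continuum Principle}

\begin{lemma}\label{lem:cont}
Let $h_n\to h$ in $C_0$, and drive all solutions by the same noise. For every $T>0$ and $\Phi\in C^\infty(\T)$, almost surely $u^{h_n}_t(\Phi)\to u^h_t(\Phi)$ uniformly in $t\in[0,T]$.
\end{lemma}

\begin{proof}
In the notation of Definition \ref{def:CH}, we have $m_n\to m$ and $\delta_n:=\|\bar h_n-\bar h\|\to0$. If $\beta\neq0$, then
\[
e^{-|\lambda|\delta_n}z\ \leq\ z^n\ \leq\ e^{|\lambda|\delta_n}z
\]
at time $0$. All three functions solve \eqref{eq:SHE}, so these inequalities hold at all times, and $|H^n-H|\leq\delta_n$. If $\beta=0$, the same bound holds because $H^n-H$ solves the heat equation. Since $H$ is bounded on $[0,T]\times\T$ and $\Phi'$ is uniformly continuous, the claim follows from \eqref{eq:CH}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix $T>0$ and $\Phi_1,\dots,\Phi_k\in C^\infty(\T)$. For a distribution-valued path $y$, put $\pi y=(y_t(\Phi_1),\dots,y_t(\Phi_k))_{t\leq T}$. Give $\R^k$ the maximum norm and $D([0,T],\R^k)$ the usual Skorokhod metric, which is dominated by the uniform metric. We will show that
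\begin{equation}\label{eq:goal}
\E f(\pi\Y^N)\ \longrightarrow\ \E f(\pi u^h)\qquad\text{for every $1$-Lipschitz }f:D([0,T],\R^k)\to[0,1].
\end{equation}
This gives $\pi\Y^N\to\pi u^h$ in law for every finite family of test functions. By Mitoma's theorem \cite{Mi}, such convergence implies convergence in $D([0,T],\Dist)$. Since $T$ is arbitrary and $u^h$ is continuous in time, the theorem follows.

Fix $f$. For configurations $\eta$ on $\T_N$ and deterministic $\theta\in C_0$, define
\[
F_N(h^\eta)=\E_\eta f(\pi\Y^N),\qquad F(\theta)=\E f(\pi u^\theta).
\]
By Lemma \ref{lem:cont} and dominated convergence, $F$ is continuous on $C_0$.

\medskip\noindent\emph{Step 1: Extracting a limit.}
By Corollary \ref{cor:lip}, $F_N$ is $L$-Lipschitz on its domain, where $L=3\max_j\|\Phi_j\|_{C^1}$ does not depend on $N$. McShane's formula
\[
F_N(\theta)=1\wedge\inf_\eta\big(F_N(h^\eta)+L\|\theta-h^\eta\|\big)
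\]
extends it to an $L$-Lipschitz function $C_0\to[0,1]$. The space $C_0$ is separable. So by a diagonal argument, every subsequence has a further subsequence along which $F_N$ converges pointwise to an $L$-Lipschitz function $G$. It suffices to prove \eqref{eq:goal} along such a subsequence, and we now restrict to one.

Suppose that deterministic configurations $\eta^N$ satisfy $h^{\eta^N}\to\theta$ in $C_0$. Then $F_N(h^{\eta^N})\to G(\theta)$ by the uniform Lipschitz bound. Also, \eqref{eq:SBP} with $d=\eta^N-\sigma$ shows that $\Y^N_0(\Psi)\to\partial\theta(\Psi)$ for every real $\Psi\in C^\infty(\T)$. Now take \emph{any} initial laws under which $h^{\eta_0}$ converges in law, say to $\Theta$. Conditioning on $\eta_0$, and then using Skorokhod representation and dominated convergence, we get
\begin{equation}\label{eq:key}
\E\big[e^{i\Y_0^N(\Psi)}f(\pi\Y^N)\big]\ =\ \E\big[e^{i\Y_0^N(\Psi)}F_N(h^{\eta_0})\big]\ \longrightarrow\ \E\big[e^{i\partial\Theta(\Psi)}G(\Theta)\big].
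\end{equation}

\medskip\noindent\emph{Step 2: Identifying the limit.}
Take the initial law $\nu_\sigma$. By Donsker's theorem \cite{Bil}, \eqref{eq:key} applies with $\Theta=B$. By Theorem \ref{thm:stat}, the left side of \eqref{eq:key} also converges to $\E[e^{i\partial B(\Psi)}f(\pi u^B)]=\E[e^{i\partial B(\Psi)}F(B)]$. Hence
\[
\E\big[e^{i\partial B(\Psi)}\,(G-F)(B)\big]=0\qquad\text{for every real }\Psi\in C^\infty(\T).
\]
Let $(\psi_j)_{j\geq1}$ be the real trigonometric basis of $L^2(\T)$. By uniqueness of Fourier transforms on $\R^n$, the conditional expectation of $(G-F)(B)$ given $\partial B(\psi_1),\dots,\partial B(\psi_n)$ vanishes for every $n$. These variables together determine $B$, since $B(x)=\sum_j\partial B(\psi_j)\int_0^x\psi_j$ in mean square. So $G(B)=F(B)$ almost surely.

The set $\{G\neq F\}$ is open in $C_0$, because $G$ and $F$ are continuous. Every non-empty open subset of $C_0$ has positive Wiener measure. Therefore $G=F$ everywhere.

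\medskip\noindent\emph{Step 3: Conclusion.}
Apply \eqref{eq:key} with $\Psi=0$ to the initial laws of Theorem \ref{thm:main}. This gives
\[
\E f(\pi\Y^N)\ \longrightarrow\ \E G(h)=\E F(h)=\E f(\pi u^h),
\]
which is \eqref{eq:goal}. \qed

\appendix
\section{The Total Mass in the Stationary Theorem}\label{app}

This appendix concerns only the citation of Theorem \ref{thm:stat}. The stationary limit has white noise marginals, including a random total mass, whereas \cite[Theorem 2.13]{GP} sets the total mass to zero. We check that the usual Galilean transformation connects the two. For $\beta=0$ the equation is linear and there is nothing to check.

Let $u^\delta$ be the spatial mollification of $u$ at scale $\delta$, and put $A^\delta_t(\Phi)=-\beta\int_0^t\int_\T(u_s^\delta)^2\Phi'\,\dd x\,\dd s$. Write $X_{s,t}=X_t-X_s$. The stationary limit $u$ of \cite{GJS,BFS} is an energy solution on $[0,T]$, with the following properties.
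\begin{enumerate}
\item[(i)] Each $u_t$ is a white noise of variance $\chi=\zeta^2/\alpha$.
\item[(ii)] For $\delta'\leq\delta$, we have $\E|A^\delta_{s,t}(\Phi)-A^{\delta'}_{s,t}(\Phi)|^2\leq C\delta\,|t-s|\,\|\Phi'\|_{L^2}^2$. In particular, $A=\lim_{\delta\to0}A^\delta$ exists.
\item[(iii)] The process $M_t(\Phi)=u_t(\Phi)-u_0(\Phi)-\frac\alpha2\int_0^tu_s(\Phi'')\,\dd s-A_t(\Phi)$ is a continuous martingale with bracket $\zeta^2\|\Phi'\|^2_{L^2}t$. The same holds for $u_{T-t}$, with $-\beta$ in place of $\beta$.
\end{enumerate}
Theorem 2.13 of \cite{GP} says the following. Suppose that each $v_t$ is a white noise of variance $\chi$ with its spatial mean removed. Suppose also that the drift $A$ associated with $v$ exists and has zero quadratic variation, and that (iii) holds for $v$. Then $v$ has the law of $u^b$, where $b$ is the Brownian bridge $B(x)-xB(1)$.

\begin{lemma}
A process $u$ satisfying \textup{(i)--(iii)} has the law of $u^B$.
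\end{lemma}

\begin{proof}
By (iii) with $\Phi=1$, the mass $m=u_t(1)$ does not depend on $t$. Put $v_t(x)=u_t(x-2\beta mt)-m$, and condition on $\{m\in J\}$ for a bounded open interval $J$. We show that $v$ then satisfies the hypotheses of \cite{GP}. It follows that $v$ has the law of $u^b$ for every $J$, so $v$ is independent of $m$. As $m$ is centered Gaussian with variance $\chi$, the process $u_t(x)=m+v_t(x+2\beta mt)$ then has the law of $u^B$ by Definition \ref{def:CH}.

The field $u_t-m$ is independent of $m$ and rotation invariant in law, so $v_t$ has the required marginals. Since $m$ is known at both times $0$ and $T$, the conditioning preserves both martingale properties in (iii). It increases second moments by at most a constant factor.

By (i), $\E|A^\delta_{s,t}(\Phi)|^2\leq C\delta^{-1}|t-s|^2\|\Phi'\|_{L^2}^2$. Use this bound when $\delta\geq|t-s|^{1/2}$, and otherwise compare with the scale $|t-s|^{1/2}$ using (ii). This gives, uniformly in $\delta$,
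\begin{equation}\label{eq:holder}
\E|A^\delta_{s,t}(\Phi)|^2\ \leq\ C|t-s|^{3/2}\|\Phi'\|_{L^2}^2 .
\end{equation}

For $k\neq0$, let $e_k(x)=e^{2\pi ikx}$ and $\omega_k=4\pi k\beta m$, so that $v_t(e_k)=e^{i\omega_kt}u_t(e_k)$. Define $\tilde A^\delta$ from $v$ as $A^\delta$ was defined from $u$. Expanding the square gives
\[
\tilde A^\delta_t(e_k)\ =\ \int_0^te^{i\omega_ks}\big(\dd A^\delta_s(e_k)+i\omega_k u^\delta_s(e_k)\,\dd s\big).
\]
Integrate by parts in $s$ and use \eqref{eq:holder} together with $|\omega_k|\leq C|k|$. We find that $\tilde A^\delta_t(e_k)$ converges in mean square to a limit $\tilde A_t(e_k)$, and that $\E|\tilde A_{s,t}^\delta(e_k)|^2\leq Ck^4|t-s|^{3/2}$. Summing Fourier series, $\tilde A(\Phi)$ exists for every smooth $\Phi$ and satisfies $\E|\tilde A_{s,t}(\Phi)|^2\leq C_\Phi|t-s|^{3/2}$. Hence it has a continuous version and zero quadratic variation.

The product rule now gives
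\[
v_t(e_k)-v_0(e_k)-\frac\alpha2\int_0^tv_s(e_k'')\,\dd s-\tilde A_t(e_k)\ =\ \int_0^te^{i\omega_ks}\,\dd M_s(e_k).
\]
The bracket of $M(e_k)$ and $M(e_l)$ vanishes unless $k+l=0$, and in that case the phases cancel. So the martingales on the right have the same brackets as the $M(e_k)$. Summing Fourier series once more yields the forward statement of (iii) for $v$. Finally, $v_{T-t}(e_k)=e^{i\omega_kT}e^{-i\omega_kt}u_{T-t}(e_k)$, so the same computation with $-\beta$ yields the backward statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGRS} C. Bahadoran, H. Guiol, K. Ravishankar and E. Saada, \emph{Strong hydrodynamic limit for attractive particle systems on $\Z$}, Electron. J. Probab. 15 (2010), 1--43.

\bibitem{BFS} C. Bernardin, T. Funaki and S. Sethuraman, \emph{Derivation of coupled KPZ-Burgers equation from multi-species zero-range processes}, Ann. Appl. Probab. 31 (2021), 1966--2017. Numbering as in arXiv:1908.07863.

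\bibitem{BG} L. Bertini and G. Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. 183 (1997), 571--607.

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BM} M. Bramson and T. Mountford, \emph{Stationary blocking measures for one-dimensional nonzero mean exclusion processes}, Ann. Probab. 30 (2002), 1082--1130.

\bibitem{GS} T. Gobron and E. Saada, \emph{Couplings, attractiveness and hydrodynamics for conservative particle systems}, Ann. Inst. H. Poincar\'e Probab. Statist. 46 (2010), 1132--1177.

\bibitem{GJ} P. Gon\c{c}alves and M. Jara, \emph{Nonlinear fluctuations of weakly asymmetric interacting particle systems}, Arch. Ration. Mech. Anal. 212 (2014), 597--644.

\bibitem{GJS} P. Gon\c{c}alves, M. Jara and S. Sethuraman, \emph{A stochastic Burgers equation from a class of microscopic interactions}, Ann. Probab. 43 (2015), 286--338.

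\bibitem{GP} M. Gubinelli and N. Perkowski, \emph{Energy solutions of KPZ are unique}, J. Amer. Math. Soc. 31 (2018), 427--471.

\bibitem{KPZ} M. Kardar, G. Parisi and Y.-C. Zhang, \emph{Dynamic scaling of growing interfaces}, Phys. Rev. Lett. 56 (1986), 889--892.

\bibitem{Mi} I. Mitoma, \emph{Tightness of probabilities on $C([0,1];\mathcal S')$ and $D([0,1];\mathcal S')$}, Ann. Probab. 11 (1983), 989--999.

\bibitem{Mu} C. Mueller, \emph{On the support of solutions to the heat equation with noise}, Stochastics Stochastics Rep. 37 (1991), 225--245.

\bibitem{Sh} T. Shiga, \emph{Two contrasting properties of solutions for one-dimensional stochastic partial differential equations}, Canad. J. Math. 46 (1994), 415--437.

\bibitem{W} J. B. Walsh, \emph{An introduction to stochastic partial differential equations}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\bibitem{Y} K. Yang, \emph{Stochastic Burgers equation via energy solutions from non-stationary particle systems}, arXiv:1810.02836.

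\bibitem{Y2} K. Yang, \emph{Hairer-Quastel universality in non-stationarity via energy solution theory}, arXiv:2011.00012.

\end{thebibliography}

\end{document}
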